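# Achieving the Optimal Competitive Ratio in the Ordinal $k$-Secretary Problem through Gaussian Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $k$-secretary problem, $n$ items arrive in random order and up to $k$ of them may be selected, each at the moment it arrives. The best competitive ratio has been known since 2005 to be $1-\Theta(1/\sqrt k)$, with the constant undetermined. We show that for ordinal (comparison-based) algorithms the optimal ratio is
$$1-\frac{j_0}{\sqrt{2\pi k}}+O\!\left(\frac1k\right),$$
where $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$. More precisely, for all $n$ and $k$, the least expected number of top-$k$ items that an algorithm misses is $j_0\sqrt{k(n-k)/(2\pi n)}$, up to an absolute additive constant. A threshold rule that is affine in the remaining budget attains this value. The rule comes from a Gaussian control problem built around a degenerate fluid solution, which we solve in closed form. We also show that the best selection probability that can be guaranteed to every one of the top $k$ items is $1-(\pi/2+o(1))\sqrt{\log k/k}$.

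## 1 Introduction

The $k$-secretary problem is a basic model of online selection without distributional information. An adversary assigns values to $n$ items, the items arrive in uniformly random order, and the decision maker irrevocably accepts or rejects each one, accepting at most $k$ in total. The case $k=1$ is the classical secretary problem [9]. The general case models multi-unit online auctions [8] and is the simplest online packing problem in random order [7].

This paper concerns *ordinal* algorithms, which see only how each item ranks among those that have already arrived. This is the information structure of the classical problem, of Kleinberg's algorithm [8], and of the $(J,K)$-secretary problem [4, 5].

**Competitive ratio.** Kleinberg [8] gave an algorithm with ratio $1-5/\sqrt k$, together with an impossibility bound of the form $1-\Omega(1/\sqrt k)$. Other algorithms give better guarantees for small $k$ [1, 3]. Buchbinder, Jain and Singh [4] expressed the ordinal optimum as a linear program. Chan, Chen and Jiang [5] described an optimal threshold algorithm for each fixed $k$, with ratio $0.4886$ at $k=2$. To the best of our knowledge, the coefficient of $1/\sqrt k$ has not been identified.

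**Degeneracy of the fluid model.** Replacing random counts by their means gives a fluid problem in which no top item is missed. Its solution lies at a kink of the cost in every period, so the whole loss is caused by fluctuations that the fluid problem ignores. Yan, Wang and Ying [13] met the same difficulty in degenerate restless bandits. Their remedy is to keep the fluid solution, add Gaussian noise whose variance is frozen at that solution, and optimize the control on the scale of the noise. We borrow this idea to answer the following question.

*How many of the best $k$ items must an online algorithm lose, and which rule loses no more?*

**Contributions.**

- We construct a Gaussian control problem for the $k$-secretary problem and solve it explicitly. Its value is governed by a Riccati equation, which is the source of the Bessel zero (Lemma 3.1).
- We prove that the resulting policy is within $O(1)$ items of optimal, uniformly in $n$, $k$ and the budget (Theorem 4.1). This determines the optimal ordinal competitive ratio up to $O(1/k)$ (Theorem 4.2).
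- We determine the leading term for the stronger criterion of Soto, Turkieltaub and Verdugo [10], under which each top item must be selected with high probability. The logarithm in their guarantee cannot be removed (Theorem 4.3).

**Table 1.** Guarantees for ordinal algorithms as $k\to\infty$.

| Paper | Criterion | Achievable | Upper bound |
|---|---|---|---|
| Kleinberg [8] | total value | $1-5/\sqrt k$ | $1-\Omega(1/\sqrt k)$ |
| This work | total value | $1-j_0/\sqrt{2\pi k}-O(1/k)$ | matches up to $O(1/k)$ |
| Soto et al. [10] | each top item | $1-O(\sqrt{\log k/k})$ | |
| This work | each top item | $1-(\frac\pi2+o(1))\sqrt{\log k/k}$ | matches |

Our guarantees also hold when numerical values are visible, but our impossibility results are for ordinal algorithms only. Values are known to help when $k=2$ [5], and we do not determine the sharp constant in that model.

**Additional related work.** When values are independent with a known distribution, the multi-secretary problem can have bounded or polylogarithmic regret [2, 14]. That setting lacks the uncertainty about the cutoff that drives our bounds. Our proof verifies approximate Bellman inequalities for an explicit function, a technique used in online allocation in [12, 14]. The theorem of [13] concerns a fixed number of periods and does not apply here, so our proofs are independent of it.

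**Notational convention.** $Z$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$. We write $x^+=\max\{x,0\}$, $x^-=\max\{-x,0\}$, and
$$\Psi(z)=\mathbb E(Z-z)^+=\varphi(z)-z\Phi(-z),\qquad h(z)=z\varphi(z).$$
Logarithms are natural. The letter $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise, and $C$ may change from line to line.

## 2 Problem formulation

**The $k$-secretary model.** Fix $1\le k<n$. The item of *rank* $r$ has value $V_r$, where $V_1>\dots>V_n\ge0$. The *top items* are those of rank at most $k$. Let $R_i$ be the rank of the $i$-th arrival among the first $i$ arrivals. An ordinal algorithm knows $n$ and $k$, and decides on arrival $i$ from $R_1,\dots,R_i$ and internal randomness. It may select at most $b$ items, where $b=k$ unless stated otherwise.

Let $P_r$ be the probability that the item of rank $r$ is selected. A *miss* is a top item that is not selected. We study
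$$\ell(n,k,b)=\min\sum_{r\le k}(1-P_r),\qquad 
\alpha(n,k)=\sup\,\inf_V\frac{\sum_rV_rP_r}{\sum_{r\le k}V_r},\qquad 
\beta(n,k)=\max\,\min_{r\le k}P_r,$$
where the outer optimization is over ordinal algorithms. Put $\alpha_k=\inf_n\alpha(n,k)$ and $\beta_k=\inf_n\beta(n,k)$. Throughout,
$$p=k/n,\qquad w=p(1-p),\qquad v=nw=k(n-k)/n .$$

**Threshold representation.** The following reduction is classical. The $R_i$ are independent, and $R_i$ is uniform on $\{1,\dots,i\}$. Let $H_i$ be the number of top items among the first $i$ arrivals. It is hypergeometric, with mean $pi$ and variance
$$d_i^2=\frac{w\,i(n-i)}{n-1}.$$
It depends only on the *set* of the first $i$ arrivals, so it is independent of $(R_1,\dots,R_i)$. Arrival $i$ is a top item exactly when $R_i\le H_i$.

Given the past and the internal randomness, the algorithm selects arrival $i$ if $R_i$ lies in some set $A_i\subseteq\{1,\dots,i\}$. If $|A_i|=m$, the selection probability is $m/i$. The probability that arrival $i$ is a miss is
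$$\frac1i\sum_{j\notin A_i}\mathbb P(H_i\ge j)\ \ge\ \frac1i\,\mathbb E(H_i-m)^+,$$
with equality when $A_i=\{1,\dots,m\}$.

Define the *surplus* $x_i$ as the budget left after arrival $i$, minus $p(n-i)$. Then $x_0=b-k$ and $x_i=x_{i-1}+p-\mathbf 1\{i\text{ is selected}\}$. For a function $L$ and a real $m\in[0,i]$, let
$$T_i^mL(x)=\frac{\mathbb E(H_i-m)^+}{i}+\frac mi\,L(x+p-1)+\Big(1-\frac mi\Big)L(x+p).$$
Every algorithm satisfies
$$\mathbb P(\text{arrival }i\text{ is a miss})+\mathbb E\,L(x_i)\ \ge\ \mathbb E\,T_i^{|A_i|}L(x_{i-1}), \tag{1}$$
with equality for threshold rules. The map $m\mapsto T_i^mL(x)$ is affine between consecutive integers. A real threshold is therefore implemented exactly by randomized rounding.

**Fluid approximation.** Replacing $H_i$ and the selection indicators by their means gives, for $b=k$,
$$\min_{m_1,\dots,m_n}\ \sum_i\frac{(pi-m_i)^+}{i}\quad\text{s.t.}\quad\sum_i\frac{m_i}{i}\le k .$$
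The unique solution is $m_i=pi$, with value zero. Every number in $[0,1]$ is an optimal multiplier for the budget constraint. The fluid problem thus gives no information about the price of a unit of budget.

## 3 Gaussian approximation and SP-based policy

### 3.1 Gaussian stochastic system

Let $t=i/n$ and $\sigma(t)=\sqrt{(1-t)/t}$. Write the threshold as $m_i=pi+t\sqrt v\,u_t$, and measure surplus and misses in units of $\sqrt v$. Replace $H_i$ by a normal variable. Replace the selection indicator by a normal variable whose variance is frozen at its fluid value $w$. This gives the stochastic program (SP)
$$\min_u\ \mathbb E\Big[\int_0^1\sigma(t)\,\Psi\Big(\frac{u_t}{\sigma(t)}\Big)dt+X_1^-\Big],\qquad dX_t=-u_t\,dt+dW_t, \tag{2}$$
where $W$ is a standard Brownian motion. The terminal cost charges one miss for each selection beyond the budget. We use (2) only to find the policy and a candidate value function. The proofs work directly in the discrete model.

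The Hamilton–Jacobi–Bellman equation of (2) is
$$\partial_t\Lambda+\tfrac12\partial_x^2\Lambda+\min_u\{\sigma\Psi(u/\sigma)-u\,\partial_x\Lambda\}=0,\qquad\Lambda(1,x)=x^- .$$
Try $\Lambda(t,x)=s(t)\Psi(z)$ with $z=x/s(t)$. Then $\partial_t\Lambda=s'\varphi(z)$, $\partial_x\Lambda=-\Phi(-z)$ and $\partial_x^2\Lambda=\varphi(z)/s$. The minimum is attained at $u=\sigma z$ and equals $\sigma\varphi(z)$. Every term is a multiple of $\varphi(z)$, so the equation reduces to
$$s'(t)=-\frac1{2s(t)}-\sigma(t),\qquad s(1)=0. \tag{3}$$

**Lemma 3.1 (Bessel solution).** *Equation (3) has a continuous decreasing solution on $[0,1]$ with $s(t)\ge\sqrt{1-t}$ and $s(0)=j_0$.*

*Proof.* Recall that $J_0'=-J_1$ and $(\tau J_1)'=\tau J_0$. Both $J_0$ and $J_1$ are positive on $(0,j_0)$, and $J_1(j_0)>0$. The ratio $f=J_1/J_0$ satisfies $f'=1+f^2-f/\tau$. Hence $\theta=\arctan f$ satisfies
$$\frac{d\theta}{d\tau}=1-\frac{\sin\theta\cos\theta}{\tau},\qquad\theta(0)=0,\qquad\theta(j_0)=\frac\pi2 .$$
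In particular $\theta\le\tau$. Define
$$t=\cos^2\theta,\qquad s=\tau-\sin\theta\cos\theta .$$
For $\tau>0$ we have $s>0$ and $d\theta/d\tau=s/\tau>0$. As $\tau$ runs from $0$ to $j_0$, the variable $t$ decreases from $1$ to $0$, while $s$ goes from $0$ to $j_0$. Moreover,
$$\frac{ds}{d\theta}=\frac\tau s-\cos2\theta=\frac{\sin\theta\cos\theta}{s}+2\sin^2\theta .$$
Dividing by $dt/d\theta=-2\sin\theta\cos\theta$ and using $\sigma(t)=\tan\theta$ gives (3). Finally, $(s^2)'\le-1$ gives $s^2\ge1-t$. ∎

### 3.2 Stochastic-programming-based policy

The policy applies the control $u=\sigma x/s$, with a discrete version of (3).

> **Algorithm 1 (SP-based policy).** Input: $n$, $k$, $b$.
>
> 1. Set $S_n=1$. For $i=n,\dots,1$, set $S_{i-1}=S_i+\dfrac{w}{2S_i}+\dfrac{d_i}{i}$.
> 2. Set $B=b$. For $i=1,\dots,n$:
>    - set $x=B-p(n-i+1)$ and $m=pi+d_i\,x/S_i$;
>    - draw $U$ uniformly from $[0,1)$;
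>    - if $B\ge1$ and $R_i\le m+U$, select arrival $i$ and decrease $B$ by one.

The algorithm evaluates no special function. Its preprocessing takes $O(n)$ arithmetic operations.

### 3.3 Illustration of the policy

For large $k$ and $n$, the threshold at time $t$ is approximately
$$kt+\frac{\sqrt{t(1-t)}}{s(t)}\,\big(B-k(1-t)\big).$$
The first term is the fluid threshold, and the second corrects for the current surplus. The coefficient of the surplus is at most $\sqrt t$. Spreading the remaining budget evenly over the remaining time would instead give the coefficient $t/(1-t)$, which diverges at the end of the horizon.

**Some insights.** The two terms of (3) are the two sources of loss. The term $\sigma$ reflects uncertainty about the cutoff between top items and the rest. On its own it would give $s(0)=\int_0^1\sigma=\pi/2$. The term $1/(2s)$ reflects randomness in the use of the budget. On its own it would give $s(0)=1$. Adapting to the surplus makes the combined effect $j_0\approx2.405$, which is less than the sum $1+\pi/2\approx2.571$.

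## 4 Main theoretical results

### 4.1 Global optimality

**Theorem 4.1 (Optimal number of misses).** *There is an absolute constant $C$ such that, for all $1\le k<n$,*
$$\left|\ell(n,k,k)-j_0\sqrt{\frac{k(n-k)}{2\pi n}}\right|\le C .$$
*For every integer budget $b\ge0$, Algorithm 1 has at most $\ell(n,k,b)+C$ expected misses, and*
$$\Big|\ell(n,k,b)-\mathbb E\big(j_0\sqrt v\,Z-(b-k)\big)^+\Big|\le C\log(2+v).$$

The proof is in Appendix B. It has two steps.

- We show that $S_0=j_0\sqrt v+O(1)$ (Lemma B.1).
- We show that $L_i(x)=S_i\Psi(x/S_i)+a_ih(x/S_i)$, for suitable numbers $a_i$, satisfies the discrete Bellman equation up to errors with bounded sum (Lemma B.2).

The term $a_ih$ is what removes a logarithmic error. The skewness of $H_i$, the skewness of the selection indicator, and the dependence of its variance on the threshold each produce a first-order error. All three errors are multiples of $h$, and $h$ is an eigenfunction of the operator that propagates them. One scalar recursion therefore absorbs all three. Since $h(0)=0$, the correction does not affect the value when $b=k$.

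### 4.2 The optimal competitive ratio

**Theorem 4.2 (Competitive ratio).** *Uniformly in $n>k$,*
$$\alpha(n,k)=1-\frac{j_0}{\sqrt{2\pi k}}\sqrt{1-\frac kn}+O\Big(\frac1k\Big),$$
*and Algorithm 1 attains the right-hand side for every assignment of values. In particular,*
$$\alpha_k=1-\frac{j_0}{\sqrt{2\pi k}}+O\Big(\frac1k\Big),\qquad\frac{j_0}{\sqrt{2\pi}}=0.9593\ldots$$

The proof is in Appendix C.

### 4.3 Selecting every top item

A high competitive ratio allows the item of rank $k$ to be missed with constant probability. Protecting this item as well has a cost of strictly larger order.

**Theorem 4.3 (Probability competitiveness).** *As $k\to\infty$,*
$$\beta_k=1-\Big(\frac\pi2+o(1)\Big)\sqrt{\frac{\log k}{k}} .$$

The algorithm raises the fluid threshold by $\sqrt{\log k}$ standard deviations, and a change of measure shows that this margin is needed. The constant is $\int_0^1\sigma(t)\,dt$. The proof is in Appendix D.

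## 5 Numerical comparison

The optimal ratios are known for $k=1$ [9] and $k=2$ [5]. They give a check on Theorem 4.2 that is independent of our proof.

| $k$ | $\alpha_k$ | $k(1-\alpha_k)$ | $j_0\sqrt{k/(2\pi)}$ | Difference |
|---|---|---|---|---|
| 1 | $1/e$ | 0.632 | 0.959 | 0.327 |
| 2 | 0.4886 | 1.023 | 1.357 | 0.334 |

The theorem says that the last column stays bounded as $k$ grows.

## 6 Conclusion

A Gaussian correction to the fluid solution determines the ordinal $k$-secretary problem up to a bounded number of items. The correction can be solved explicitly, and it yields both the constant $j_0/\sqrt{2\pi}$ and an affine threshold rule that attains it. Two questions remain open: the value of the constant term, and the sharp coefficient of $1/\sqrt k$ for algorithms that use numerical values.

## Appendix A. Notation and constants

We use one result from the literature: *every hypergeometric variable has the law of a sum of independent Bernoulli variables* [11]. In particular, $|\mathbb E(H_i-pi)^3|\le d_i^2$.

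With $S_i$ as in Algorithm 1, define
$$g_i=\frac{d_i}{i}=\sqrt{\frac{w(n-i)}{i(n-1)}},\qquad
\Delta_i=S_{i-1}-S_i=\frac w{2S_i}+g_i,\qquad
\gamma_i=\begin{cases}\dfrac{\mathbb E(H_i-pi)^3}{6d_i^2},&d_i\ge1,\\[4pt]0,&d_i<1.\end{cases}$$
Thus $|\gamma_i|\le1/6$. Set $a_n=0$ and
$$a_{i-1}=\Big(1-\frac w{S_i^2}\Big)a_i+(1-2p)\Big(\frac w{6S_i^2}+\frac{g_i}{2S_i}\Big)+\frac{\gamma_i}{i}. \tag{4}$$
The candidate value function and the error allowance are
$$L_i(x)=S_i\Psi(x/S_i)+a_ih(x/S_i),\qquad
\varepsilon_i=\frac{\Delta_i}{S_i^{3/2}}+\frac1{i^{3/2}}+\frac1{i(n-i+1)}+\frac{\min\{d_i,d_i^{-1/2}\}}{i}.$$
The last term is zero when $d_i=0$, which happens only for $i=n$. Finally, $m_i(x)$ denotes the projection of $pi+d_ix/S_i$ onto $[0,i]$.

## Appendix B. Proof of Theorem 4.1

The theorem follows from two lemmas.

**Lemma B.1 (Size of the coefficients).** *We have*

1. $\sum_{i=1}^n\varepsilon_i\le C$;
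2. $1+|a_i|\le C(1+\log S_i)$ *for* $0\le i\le n$;
3. $|S_0-j_0\sqrt v|\le C$.

**Lemma B.2 (Approximate Bellman equation).** *There are absolute constants $C_0$ and $K\ge1$ such that the following hold for all $1\le i\le n$ and $x\in\mathbb R$.*

*(a)* $T_i^{m_i(x)}L_i(x)\le L_{i-1}(x)+C_0\varepsilon_i$.

*(b) If $L_{i-1}(x)\ge x^-+K$, then $T_i^mL_i(x)\ge L_{i-1}(x)-C_0\varepsilon_i$ for every $m\in[0,i]$.*

*Proof of Theorem 4.1.* Note that $L_n=\Psi$, so $x^-\le L_n(x)\le x^-+1$.

*Upper bound.* Run Algorithm 1 without the test $B\ge1$. This uncapped run agrees with the algorithm until the budget is spent, and it makes exactly $x_n^-$ further selections. The algorithm therefore has at most $x_n^-\le L_n(x_n)$ more misses than the uncapped run. The uncapped run uses the randomly rounded threshold $m_i(x_{i-1})$, so (1) holds for it with equality. Summing over $i$ and applying Lemma B.2(a) bounds the expected misses of Algorithm 1 by $L_0(b-k)+C_0\sum_i\varepsilon_i$.

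*Lower bound.* Define
$$G_i(x)=\max\Big\{L_i(x)-K-C_0\sum_{j>i}\varepsilon_j,\ x^-\Big\},$$
so that $G_n(x)=x^-$. We claim that $T_i^mG_i\ge G_{i-1}$ for every $m\in[0,i]$.

The operator $T_i^m$ is monotone and commutes with adding constants. Since $G_i(x)\ge x^-$, Jensen's inequality gives
$$T_i^mG_i(x)\ge(p-m/i)^++(x+p-m/i)^-\ge x^- .$$
This proves the claim wherever $G_{i-1}(x)=x^-$. At any other point, $L_{i-1}(x)\ge x^-+K$, and Lemma B.2(b) proves the claim.

A feasible algorithm has $x_n\ge0$, so $G_n(x_n)=0$. Summing (1) with $L=G_i$ shows that its expected number of misses is at least $G_0(b-k)$, which is at least $L_0(b-k)-C$.

*Conclusion.* Both $\ell(n,k,b)$ and the expected misses of Algorithm 1 equal $L_0(b-k)+O(1)$. For $b=k$ we have $L_0(0)=S_0/\sqrt{2\pi}$. In general, $L_0(x)=\mathbb E(S_0Z-x)^++O(|a_0|)$, and the first term is $1$-Lipschitz in $S_0$. Lemma B.1 completes the proof. ∎

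### B.1 Proof of Lemma B.1

Since $S_{i-1}^2\ge S_i^2+w$ and $w\le1/4$, the definitions give
$$S_i^2\ge1+w(n-i),\quad g_i\le\frac1{2\sqrt i},\quad\frac{g_i}{S_i}\le\frac1{\sqrt{i(n-1)}},\quad\Delta_i\le1,\quad S_{i-1}\le2S_i,\quad d_i\le\sqrt2\,S_i. \tag{5}$$

**Part 1.** We have $\Delta_iS_i^{-3/2}\le2^{3/2}\int_{S_i}^{S_{i-1}}y^{-3/2}dy$, so the first terms of $\varepsilon_i$ have bounded sum. So do the second and third terms.

For the fourth term, the indices $i>n/2$ contribute at most $\sum_{i>n/2}1/i\le2$. For $i\le n/2$ we have $wi/2\le d_i^2\le wi$. These indices contribute at most
$$\sum_{i\le1/w}\sqrt{w/i}+C\sum_{i>1/w}\frac{(wi)^{-1/4}}{i}\le C .$$

**Part 2.** By (4),
$$\big(|a_{i-1}|-\tfrac16\big)^+\le\big(|a_i|-\tfrac16\big)^++\frac{g_i}{2S_i}+\frac{|\gamma_i|}{i}.$$
By (5), $\sum_ig_i/S_i\le3$. Hence $|a_i|\le C+\sum_{j>i}|\gamma_j|/j$.

If $i\ge n/2$, the last sum is at most $1$. If $i<n/2$, note that $\gamma_j\ne0$ forces $wj\ge d_j^2\ge1$. The sum is then at most $1+(\log nw)^+$, and $nw\le2S_i^2$ by (5).

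**Part 3.** Let $\hat S(t)=\sqrt{1+v\,s(t)^2}$ and $\hat S_i=\hat S(i/n)$. By (3),
$$-\hat S'=\frac v{2\hat S}+\sqrt v\,\sigma\cdot\frac{\sqrt v\,s}{\hat S}.$$
We compare the integral of this expression over $[(i-1)/n,\,i/n]$ with $w/(2\hat S_i)+g_i$. There are three discrepancies, each summed in absolute value over $i$.

- Replacing $\hat S$ by $\hat S_i$ in the first term costs at most $w/2$, because $1/\hat S$ is monotone with values in $(0,1]$.
- Dropping the factor $\sqrt v\,s/\hat S$ costs at most $\int_0^1\sigma/s\le\int_0^1t^{-1/2}dt=2$. Here we use $0\le1-\sqrt v\,s/\hat S\le1/(\sqrt v\,s)$.
- We have $g_i=\sqrt v\,\sigma(i/n)/\sqrt{n(n-1)}$, and $\sigma$ is decreasing. Replacing $\sqrt v\int\sigma$ by $g_i$ therefore costs at most $\sqrt v\int_0^{1/n}\sigma+C\sqrt v/n\le C$.

Thus $\hat S_i$ satisfies the recursion for $S_i$ up to errors with bounded total. The map $S\mapsto S+w/(2S)$ is $1$-Lipschitz on $[1,\infty)$, and $\hat S_n=S_n=1$. Hence $S_0=\hat S(0)+O(1)=j_0\sqrt v+O(1)$. ∎

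### B.2 A corrected normal approximation

Corrections of the following type are known; see [6]. We include a proof of the form that we need.

**Lemma B.3.** *If $d_i>0$, then for every real $y$,*
$$\big|\mathbb E(H_i-pi-d_iy)^+-d_i\Psi(y)-\gamma_ih(y)\big|\le C\min\{d_i,1/d_i\}.$$

*Proof.* Write $d=d_i$ and $\xi=H_i-pi$. If $d<1$, then $\gamma_i=0$ and the left side is at most $\mathbb E|\xi|+d\,\mathbb E|Z|\le2d$.

Suppose $d\ge1$, and let $\mu=\mathbb E\xi^3$. Let $\chi$ be the characteristic function of $\xi$, and put
$$\tilde\chi(\omega)=e^{-d^2\omega^2/2}\big(1-\mathrm i\mu\omega^3/6\big).$$
This is the Fourier transform of the signed density $d^{-1}\big(\varphi-\frac{\mu}{6d^3}\varphi'''\big)(u/d)$. That density has mass one and mean zero. Integrating $(u-dy)^+$ against it gives $d\Psi(y)+\gamma_ih(y)$. Since
$$u^+=\frac u2+\frac1\pi\int_0^\infty\frac{1-\cos\omega u}{\omega^2}\,d\omega,$$
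the error is at most $\pi^{-1}\int_0^\infty|\chi-\tilde\chi|\,\omega^{-2}d\omega$.

Represent $H_i$ as a sum of independent Bernoulli variables. For $|\omega|\le1$, summing their cumulant expansions gives
$$\log\chi(\omega)=-d^2\omega^2/2-\mathrm i\mu\omega^3/6+O(d^2\omega^4).$$
So, for a small absolute constant $\omega_0>0$ and $|\omega|\le\omega_0$,
$$|\chi-\tilde\chi|\le C(d^2\omega^4+d^4\omega^6)e^{-d^2\omega^2/4}.$$
This range contributes $O(1/d)$.

The same representation gives $|\chi(\omega)|\le e^{-d^2(1-\cos\omega)}$ for all $\omega$. The integral of this bound over one period is $O(1/d)$, so $\int_{\omega_0}^\infty|\chi|\,\omega^{-2}d\omega=O(1/d)$. The corresponding integral of $|\tilde\chi|$ is also $O(1/d)$. ∎

### B.3 Proof of Lemma B.2

Fix $i$ and $x$. Drop the subscript $i$ from $L,S,a,d,g,\gamma,\Delta,H,\varepsilon$, and put
$$z=x/S,\qquad A=1+|a| .$$
Lemma B.1 gives $A^2\le C\sqrt S$. Functions written without an argument are evaluated at $z$.

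Define the marginal price of budget
$$q=L(x+p-1)-L(x+p),\qquad\delta=q-\Phi(-z).$$
Then
$$T_i^mL(x)=\bar L+\frac{F(m)}{i}, \tag{6}$$
where
$$\bar L=pL(x+p-1)+(1-p)L(x+p),\qquad F(m)=\mathbb E(H-m)^++(m-pi)q .$$
We regard $F$ as defined for all real $m$.

**Step 1: the change in $L$ from $i$ to $i-1$.** Consider $S\Psi(x/S)+ah(x/S)$ as a function of $(S,a)$. Its first derivatives are $\varphi-azh'/S$ and $h$. It is linear in $a$, and its other second derivatives are $O(1/S)$ on the segment from $(S_i,a_i)$ to $(S_{i-1},a_{i-1})$. Hence
$$L_{i-1}(x)-L(x)=\Delta\Big(\varphi-\frac{azh'}{S}\Big)+(a_{i-1}-a)h+O\Big(\frac{\Delta^2+\Delta|a_{i-1}-a|}{S}\Big). \tag{7}$$

The remainder is $O(\varepsilon)$. Indeed, (4) gives $|a_{i-1}-a|\le C(A\Delta/S+1/i)$, and (5) gives
$$\frac{\Delta^2}{S}\le\frac{\Delta}{S^2}+\frac{g^2}{S}\le C\varepsilon,\qquad
\frac{A\Delta^2}{S^2}\le C\varepsilon,\qquad
\frac{\Delta}{iS}\le\frac1{i(n-i+1)}+\frac1{i^{3/2}}\le\varepsilon .$$

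**Step 2: the selection noise.** We have $\bar L=\mathbb E\,L(x+\zeta)$, where $\zeta=p-\mathrm{Bernoulli}(p)$. Its first three moments are $0$, $w$ and $-w(1-2p)$, and its fourth moment is at most $w$. The derivatives of $L$ are
$$L'=-\Phi(-z)+\frac{ah'}{S},\qquad L''=\frac\varphi S+\frac{ah''}{S^2},\qquad L'''=-\frac h{S^2}+\frac{ah'''}{S^3},$$
and $\sup|L''''|\le CA/S^3$. Since $Aw/S^3\le2A\Delta/S^2\le C\varepsilon$, Taylor's theorem gives
$$\bar L-L(x)=\frac{w\varphi}{2S}+\frac{wah''}{2S^2}+\frac{w(1-2p)h}{6S^2}+O(\varepsilon). \tag{8}$$

**Step 3: the marginal price.** We have $q=-\int_{p-1}^pL'(x+u)\,du$. For $|u|\le1$, we have $\varphi(z+u/S)\le\varphi(z)e^{|z|/S}$. Therefore
$$|\delta|\le\frac{CA}{S}(1+z^2)\,\varphi(z)\,e^{|z|/S}. \tag{9}$$
Expanding the integrand one order further gives
$$\delta=\frac{(\frac12-p)\varphi-ah'}{S}+O\Big(\frac{Ae^{-z^2/4}}{S^2}\Big). \tag{10}$$

Define
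$$\Theta=g(\varphi+z\delta)+\frac{\gamma h}{i}.$$
Combine (7), (8) and (10), using $\Delta=w/(2S)+g$ and $gA/S^2\le C\varepsilon$. The terms in $\varphi$ cancel, as do the terms in $gazh'$. What remains is
$$\bar L+\Theta-L_{i-1}(x)=\frac{wa}{2S^2}(h''+zh')+\Big[(1-2p)\Big(\frac w{6S^2}+\frac g{2S}\Big)+\frac\gamma i-(a_{i-1}-a)\Big]h+O(\varepsilon).$$
Since $h''+zh'=-2h$, the recursion (4) makes the explicit terms vanish. Thus
$$\bar L+\Theta=L_{i-1}(x)+O(\varepsilon). \tag{11}$$
By (6), it remains to compare $F(m)/i$ with $\Theta$.

**Step 4: the central range.** Call $(S,z)$ *central* if $S\ge S_*$ and $z^2\le16\log S$, where $S_*$ is a large absolute constant.

In this range, (9) gives $|\delta|\le\lambda\varphi(z)$ with $\lambda=CA(1+z^2)/S$. For $S_*$ large enough, $\lambda(1+|z|)\le1/4$. On the interval $[z-2\lambda,z+2\lambda]$, the density $\varphi$ then lies between $\varphi(z)/2$ and $2\varphi(z)$. Consequently,
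$$q=\Phi(-\tilde z)\in(0,1)\quad\text{for some }\tilde z\text{ with }|\tilde z-z|\le2\lambda. \tag{12}$$

Outside the central range, (9) gives
$$|z\delta|\le\frac{CA}{S}e^{-z^2/4}\le CS^{-3/2}. \tag{13}$$
The second inequality holds because either $S<S_*$ or $e^{-z^2/4}<S^{-4}$.

**Step 5: proof of (a).** For $d>0$, Lemma B.3 gives, for every real $y$,
$$F(pi+dy)=d\big(\Psi(y)+yq\big)+\gamma h(y)+O(\min\{d,1/d\}). \tag{14}$$
Take $y=z$. Since $\Psi(z)+zq=\varphi+z\delta$, we obtain $F(pi+dz)/i=\Theta+O(\varepsilon)$. For $d=0$, both $F(pi)$ and $\Theta$ vanish.

It remains to account for the projection onto $[0,i]$, which moves the threshold by at most $d|z|$. The function $F$ has slope $q-1$ on $(-\infty,0]$ and slope $q$ on $[i,\infty)$. The projection therefore increases $F$ by at most $d|z|\operatorname{dist}(q,[0,1])$.

This quantity is zero in the central range, by (12). Elsewhere it is at most $d|z\delta|\le CdS^{-3/2}$, by (13). After division by $i$ it is $O(\varepsilon)$. Together with (6) and (11), this proves (a).

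**Step 6: proof of (b).** Let $z'=x/S_{i-1}$, so that $|z'|\ge|z|/2$. Then
$$L_{i-1}(x)-x^-=S_{i-1}\Psi(|z'|)+a_{i-1}h(z')\le CSe^{-z^2/16}.$$
Choose $K$ large enough that the hypothesis of (b) forces $(S,z)$ to be central. Then (12) holds. If $d=0$, then $F(m)\ge0=\Theta$ and we are done. Assume $d>0$.

Define
$$D(y)=\Psi(y)+yq-\varphi(\tilde z)=\int_{\tilde z}^y(y-u)\varphi(u)\,du\ \ge0 .$$
Let $M=|\Phi(y)-\Phi(\tilde z)|$. Since $\varphi\le1$, we have $D(y)\ge M^2/2$. Since $h'(u)=(1-u^2)\varphi(u)$, Hölder's inequality gives
$$|h(y)-h(\tilde z)|\le M^{2/3}\big(\mathbb E|1-Z^2|^3\big)^{1/3}\le C\,D(y)^{1/3}. \tag{15}$$
Minimizing $dD-CD^{1/3}$ over $D\ge0$, and recalling that $\gamma=0$ when $d<1$, we get
$$d\,D(y)+\gamma\big(h(y)-h(\tilde z)\big)\ge-Cd^{-1/2}\,\mathbf 1\{d\ge1\}.$$
By (14), for every $m$,
$$F(m)\ge d\varphi(\tilde z)+\gamma h(\tilde z)-C\min\{d,d^{-1/2}\}. \tag{16}$$

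Finally, we replace $\tilde z$ by $z$. By (12),
$$D(z)\le C\lambda^2\varphi(z)\le CA^2/S^2\le CS^{-3/2}.$$
Therefore
$$\varphi(\tilde z)=\varphi(z)+z\delta-D(z)\ge\varphi(z)+z\delta-CS^{-3/2}.$$
By (15) and (5), $|h(\tilde z)-h(z)|\le CS^{-1/2}\le Cd^{-1/2}$. Substituting both estimates in (16) gives $F(m)/i\ge\Theta-C\varepsilon$. Together with (6) and (11), this proves (b). ∎

## Appendix C. Proof of Theorem 4.2

The link between the competitive ratio and the number of misses is standard [4, 5]. We give the argument for completeness.

Given that arrival $i$ has rank $r$, write $R_i=1+N_{i,r}$. Here $N_{i,r}$ counts how many of the $r-1$ better items arrived earlier. It is hypergeometric and stochastically increasing in $r$. With $t_i=(i-1)/(n-1)$, its mean is $(r-1)t_i$ and its variance is at most $(r-1)t_i(1-t_i)$.

The vector $(R_1,\dots,R_{i-1})$ is independent of the pair formed by $R_i$ and the rank of arrival $i$. So the acceptance set $A_i$ is independent of this pair, and every ordinal algorithm satisfies
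$$P_r=\frac1n\sum_{i=1}^n\mathbb P(1+N_{i,r}\in A_i), \tag{17}$$
with $N_{i,r}$ independent of $A_i$.

For Algorithm 1, each $A_i$ is an initial segment of $\{1,\dots,i\}$, possibly empty. By (17), $P_r$ is then nonincreasing in $r$. Chebyshev's sum inequality gives
$$\sum_rV_rP_r\ge\Big(\frac1k\sum_{r\le k}P_r\Big)\sum_{r\le k}V_r .$$
By Theorem 4.1, the first factor is at least $1-\big(j_0\sqrt{v/(2\pi)}+C\big)/k$.

Conversely, let the top $k$ values tend to $1$ and the others to $0$. This does not change the behavior of an ordinal algorithm, so $\alpha(n,k)\le1-\ell(n,k,k)/k$. Theorem 4.1 now gives the formula for $\alpha(n,k)$. The formula for $\alpha_k$ follows from $\sup_nv=k$. ∎

## Appendix D. Proof of Theorem 4.3

We keep the notation of Appendix C and assume that $k$ is large. Recall that $\int_0^1\sigma(t)\,dt=\pi/2$.

### D.1 The algorithm

Call arrival $i$ a *candidate* if $i>n/k$ and
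$$R_i\le1+(k-1)t_i+\sqrt{k\,t_i(1-t_i)\log k}+\log k .$$
Select the first $k$ candidates.

Fix $r\le k$. The item of rank $r$ arrives at a position $i\le n/k$ with probability at most $1/k$. At any later position, it fails to be a candidate with probability at most $k^{-1/2}$. This follows from stochastic monotonicity in $r$ and Bernstein's inequality for $N_{i,k}$, which is a sum of independent Bernoulli variables.

It remains to bound the probability that the budget is already spent. The number $Y_i$ of candidates before position $i$ is a sum of independent indicators. For $l\ge2$,
$$\frac{(k-1)t_l}{l}\le\frac kn,\qquad\frac{\sqrt{t_l(1-t_l)}}{l}\le\frac{\sigma(t_l)}{n-1},$$
and both left sides vanish for $l=1$. Also, $\sum_{n/k<l\le n}1/l\le1+\log k$. Since $\sigma$ is decreasing,
$$\mathbb EY_i\le\frac{k(i-1)}{n}+E,\qquad E:=\frac\pi2\sqrt{k\log k}+(1+\log k)^2 .$$
In particular, $\operatorname{Var}Y_i\le2k$.

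The variable $Y_i$ is independent of the rank of arrival $i$. By Chebyshev's inequality, the item of rank $r$ finds the budget spent with probability at most
$$\frac1n\sum_{i=1}^n\mathbb P(Y_i\ge k)\le\frac1k\int_0^\infty\min\Big\{1,\frac{2k}{((y-E)^+)^2}\Big\}dy=\frac{E+2\sqrt{2k}}{k}.$$
Hence $P_r\ge1-\frac\pi2\sqrt{\log k/k}-O(k^{-1/2})$, uniformly in $n$ and $r\le k$.

### D.2 The impossibility bound

Take $n=k^4$, and consider an algorithm with $P_r\ge1-\kappa$ for all $r\le k$. We may assume that $\kappa\le2\sqrt{\log k/k}$, since otherwise there is nothing to prove. As $\sum_rP_r\le k$,
$$\sum_{r>k}P_r\le\kappa k. \tag{18}$$
We show that many items just below the top $k$ must be selected as well.

Fix $\eta\in(0,1/2)$. The implied constants below may depend on $\eta$. Let
$$\psi_i(j)=\mathbb P(1+j\notin A_i),\qquad f_i(r)=\mathbb E\,\psi_i\big(\mathrm{Bin}(r-1,t_i)\big).$$
For $r\le2k$, couple sampling with and without replacement. This shows that $N_{i,r}$ is within total variation distance $O(k^2/n)=O(k^{-2})$ of $\mathrm{Bin}(r-1,t_i)$. By (17),
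$$1-P_r=\frac1n\sum_if_i(r)+O(k^{-2}). \tag{19}$$

Call $i$ *good* if $t_i\in[\eta,1-\eta]$ and $f_i(k)\le k^{-1/2}\log k$. By (19) at $r=k$ and Markov's inequality, only an $o(1)$ fraction of indices violate the second condition.

Fix a good $i$ and write $t=t_i$. Let $r=k+u$, where
$$1\le u\le(1-\eta)\,\sigma(t)\sqrt{k\log k}.$$
With probability $1-o(1)$, a variable $j\sim\mathrm{Bin}(r-1,t)$ satisfies $|j-(r-1)t|\le\sqrt k\,(\log k)^{1/4}$. For such $j$, the log-likelihood ratio of $\mathrm{Bin}(r-1,t)$ to $\mathrm{Bin}(k-1,t)$ is
$$\sum_{l=k}^{r-1}\log\frac{l(1-t)}{l-j}
=\sum_{l=k}^{r-1}\Big(\frac{j-lt}{k(1-t)}+O\Big(\frac{\log k}{k}\Big)\Big)
\le\frac{u^2}{2k\,\sigma(t)^2}+O\big((\log k)^{3/4}\big).$$
This is at most $\big(\frac12(1-\eta)^2+o(1)\big)\log k$. Changing measure gives
$$f_i(r)\le o(1)+k^{(1-\eta)^2/2+o(1)}f_i(k)=o(1),$$
uniformly over these $i$ and $r$.

Now sum (19) over $k<r\le2k$, keeping only the contributions $1-f_i(r)$ of these pairs. Since $\sigma$ is bounded on $[\eta,1-\eta]$,
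$$\sum_{r>k}P_r\ge\big(1-\eta-o(1)\big)\sqrt{k\log k}\int_\eta^{1-\eta}\sigma(t)\,dt .$$
Combine this with (18), let $k\to\infty$, and then let $\eta\to0$. We obtain $\kappa\ge(\pi/2-o(1))\sqrt{\log k/k}$. ∎
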